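\documentclass[pra,aps,amssymb,amsmath,12pt]{revtex4}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega_{\min}}

\begin{document}
\title{A Direct Iterative Construction of the Fundamental Solution for Nonlinear Quantum Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Moncrief, Marini and Maitra that the inverted-potential, zero-energy Hamilton-Jacobi equation of a convex nonlinear oscillator has a global, smooth `fundamental solution'. One Picard iteration, valid on an arbitrarily large ball, produces the relevant trajectories together with their exponential decay and their smooth dependence on the endpoint. One convexity inequality then shows that they minimize the action and that their action solves the Hamilton-Jacobi equation. The argument needs no direct method, regularity theory, implicit function theorem or stable manifold theorem, and it dispenses with the coercivity hypothesis of the original result. The same estimates yield global smooth solutions of the transport equations for ground and excited states, without appeal to Borel's lemma or Sternberg's theorem.
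\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This article concerns the theorem on which Moncrief, Marini and Maitra \cite{MMM} base their semi-classical treatment of nonlinear oscillators. The Schr\"odinger operators in question act on $\R^n$ and have the form
\begin{equation}\label{eq:H}
\hat H=-\frac{\hbar^2}{2m}\Delta+V,\qquad
V(x)=\frac m2\sum_{i=1}^n\omega_i^2(x^i)^2+A(x),
\end{equation}
where each $\omega_i>0$, the function $A$ is smooth (meaning $C^\infty$), and $A(x)=O(|x|^3)$ at the origin. The potential is assumed convex, though its Hessian may degenerate away from the origin:
\begin{equation}\label{eq:convex}
D^2V(x)\geq0\qquad\text{for all }x\in\R^n .
\end{equation}
These are our only hypotheses on $V$, and they imply $V\geq0$. We shall not need the additional coercivity condition of Ref.~\cite{MMM}, which is a global quadratic lower bound on $V$. Passing to the coordinates $\sqrt m\,x$ reduces everything to the case $m=1$, which we assume from now on. We write $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_n)$ and $\om=\min_i\omega_i$.

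If a ground state is sought in the form $e^{-S_\hbar/\hbar}$, the leading term $S_{(0)}$ of $S_\hbar$ must satisfy
\begin{equation}\label{eq:HJ}
\tfrac12|\nabla S_{(0)}|^2=V,
\end{equation}
the zero-energy Hamilton-Jacobi equation for motion in the potential $-V$. The main theorem of Ref.~\cite{MMM} asserts that a globally smooth solution is given by the least action needed to reach $x$ from the origin in infinite time. The proof given there obtains minimizers by weak compactness in a Sobolev space and then establishes their regularity. It next solves a second variational problem to invert the linearized Euler-Lagrange operator, and finally applies the Banach space implicit function theorem.

We construct the trajectories first and verify afterwards that they minimize. The key observation is that, on any given ball, convexity makes the map $y\mapsto y-\kappa^{-2}\nabla V(y)$ non-expansive once $\kappa$ is large. Written in terms of this map, the equation of motion becomes an integral equation with a positive kernel of mass less than one. The resulting iteration contracts in the distant past because the trajectory is then near the non-degenerate minimum of $V$. It contracts at all remaining times because the kernel loses mass through the endpoint. Thus no smallness of $x$ is required, and there is no local solution to continue. Differentiating the iteration gives smoothness with the same contraction constant.

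The results are stated in Sect.~\ref{sec:prelim}, and the entire proof of the main theorem is in Sect.~\ref{sec:main}. Section~\ref{sec:transport} treats the quantum corrections, Sect.~\ref{sec:examples} illustrates the hypotheses, and the Appendix recovers the global linearizing coordinates of Ref.~\cite{MMM}. Several of our ingredients are classical. We identify their sources, and compare our argument with other approaches, in the concluding section.

\section{The Hamilton-Jacobi and Transport Equations}
\label{sec:prelim}

\subsection{The Leading Order Problem}

For a locally absolutely continuous curve $\gamma:I=(-\infty,0]\to\R^n$, the inverted-potential action is
\begin{equation}\label{eq:action}
\mathcal I[\gamma]=\int_{-\infty}^0\left\{\tfrac12|\dot\gamma|^2+V(\gamma)\right\}dt\in[0,\infty].
\end{equation}
The associated Euler-Lagrange problem, with prescribed endpoint, is
\begin{equation}\label{eq:EL}
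\ddot\gamma=\nabla V(\gamma),\qquad\gamma(0)=x .
\end{equation}
The following statement collects the results of Sect.~III of Ref.~\cite{MMM}, in slightly strengthened form.

\begin{quote}
\textbf{Theorem 1.} \itshape Let $V$ satisfy (\ref{eq:H}) and (\ref{eq:convex}).

(i) For each $x\in\R^n$, problem (\ref{eq:EL}) has exactly one bounded solution $\gamma_x$ on $I$. This curve has zero energy, $\frac12|\dot\gamma_x|^2=V(\gamma_x)$, and is the unique minimizer of $\mathcal I$ among curves with $\gamma(0)=x$.

(ii) The map $(x,t)\mapsto\gamma_x(t)$ is smooth. For every $c\in(0,\om)$, every $r\geq0$ and every multi-index $\alpha$,
\begin{equation}\label{eq:decay}
\partial_t^r\partial_x^\alpha\gamma_x(t)=O(e^{ct})\quad\text{on }I,\text{ locally uniformly in }x .
\end{equation}

(iii) The function $S_{(0)}(x):=\mathcal I[\gamma_x]$ is smooth and convex, and solves (\ref{eq:HJ}) on all of $\R^n$. The minimizers form its gradient semi-flow: $\dot\gamma_x=\nabla S_{(0)}(\gamma_x)$.

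(iv) Near the origin,
\begin{equation}\label{eq:taylor}
S_{(0)}(x)=\tfrac12\,x\cdot\Omega x+O(|x|^3),\qquad\nabla S_{(0)}(x)=\Omega x+O(|x|^2).
\end{equation}
\end{quote}

By (ii), $x\mapsto\gamma_x$ is a smooth map into every Sobolev space $H^s(I,\R^n)$. In particular $\gamma_x$ is also the unique minimizer in the class of $H^1$ curves used in Ref.~\cite{MMM}, so $S_{(0)}$ is the fundamental solution defined there. By (i)--(iii) and time reversal, the graphs of $\nabla S_{(0)}$ and $-\nabla S_{(0)}$ are the global unstable and stable manifolds of the equilibrium.

\subsection{The Higher Order Problems}

Insert $e^{-S_\hbar/\hbar}$ into Schr\"odinger's equation with energy $\hbar\mathcal E_\hbar$, and expand formally, $S_\hbar=\sum_k\hbar^kS_{(k)}/k!$ and $\mathcal E_\hbar=\sum_k\hbar^k\mathcal E_{(k)}/k!$. With $\mathcal L:=\nabla S_{(0)}\cdot\nabla$, the terms of order $k\geq1$ give
\begin{equation}\label{eq:ground}
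\mathcal LS_{(k)}=\frac k2\Delta S_{(k-1)}-\frac12\sum_{j=1}^{k-1}\binom kj\nabla S_{(j)}\cdot\nabla S_{(k-j)}-k\,\mathcal E_{(k-1)} .
\end{equation}
For an excited state $\phi_\hbar e^{-S_\hbar/\hbar}$ of energy $\hbar(\mathcal E_\hbar+\lambda_\hbar)$, expanding $\phi_\hbar$ and $\lambda_\hbar$ in the same way gives
\begin{align}
(\mathcal L-\lambda_{(0)})\phi_{(0)}&=0,\label{eq:exc0}\\
(\mathcal L-\lambda_{(0)})\phi_{(k)}&=\frac k2\Delta\phi_{(k-1)}+\sum_{j=1}^k\binom kj\left\{\lambda_{(j)}\phi_{(k-j)}-\nabla S_{(j)}\cdot\nabla\phi_{(k-j)}\right\}.\label{eq:exck}
\end{align}
Call a multi-index $\mathbf m$ \emph{non-degenerate} if no other multi-index $\beta$ has $\beta\cdot\omega=\mathbf m\cdot\omega$. When the frequencies are rationally independent, as assumed in Ref.~\cite{MMM}, every $\mathbf m$ is non-degenerate. The companion result of that reference is contained in the following.

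\begin{quote}
\textbf{Theorem 2.} \itshape (i) For arbitrary positive frequencies, there are unique constants $\mathcal E_{(k-1)}$ and unique $S_{(k)}\in C^\infty(\R^n)$ with $S_{(k)}(0)=0$ that solve (\ref{eq:ground}) for all $k\geq1$.

(ii) Equation (\ref{eq:exc0}) has a non-zero solution in $C^\infty(\R^n)$ if and only if $\lambda_{(0)}=\mathbf m\cdot\omega$ for some multi-index $\mathbf m$. If $\mathbf m$ is non-degenerate, the solutions are the multiples of a single function $\phi_{(0)}=x^{\mathbf m}+O(|x|^{|\mathbf m|+1})$. Each successive equation (\ref{eq:exck}) is then solvable in $C^\infty(\R^n)$ for exactly one value of $\lambda_{(k)}$, and determines $\phi_{(k)}$ up to an added multiple of $\phi_{(0)}$.
\end{quote}

\section{Construction of the Fundamental Solution}
\label{sec:main}

\subsection{An Integral Equation for the Trajectories}
\label{subsec:integral}

Fix any $R>0$ and let $B=\{|x|<R\}$. Choose $\kappa>0$ with $D^2V\leq\kappa^2$ on $B$, and put
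\begin{equation}
F(y)=y-\kappa^{-2}\nabla V(y).
\end{equation}
The symmetric matrix $DF$ has its spectrum in $[0,1]$ throughout $B$, and $\|DF(0)\|=1-\om^2/\kappa^2<1$. Hence there are $\delta\in(0,R]$ and $\rho\in(0,1)$ such that
\begin{equation}\label{eq:F}
\|DF\|\leq1\ \text{ on }B,\qquad
\|DF(y)\|\leq\rho\ \text{ for }|y|<\delta,\qquad
|F(y)|\leq\rho|y|\ \text{ on }B .
\end{equation}
The third bound follows from the first two after $\rho$ is replaced by $1-(1-\rho)\delta/R$, because $F(0)=0$ and at least the fraction $\delta/R$ of the segment from $0$ to $y$ lies within distance $\delta$ of the origin. Choose $c>0$ so that
\begin{equation}\label{eq:c}
\theta:=1-c^2/\kappa^2>\rho .
\end{equation}
In particular $c<\kappa$.

For bounded continuous $f$ on $I$, the only bounded solution of $h-\kappa^{-2}\ddot h=f$ with $h(0)=0$ is
\begin{equation}
(Kf)(t)=\frac\kappa2\int_{-\infty}^0\left(e^{-\kappa|t-s|}-e^{\kappa(t+s)}\right)f(s)\,ds .
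\end{equation}
The kernel is non-negative, and the differential equation shows that
\begin{equation}\label{eq:K}
K1=1-e^{\kappa t},\qquad\theta\,Ke^{ct}=e^{ct}-e^{\kappa t}.
\end{equation}
A bounded continuous curve solves (\ref{eq:EL}) precisely when
\begin{equation}\label{eq:fixed}
\gamma=e^{\kappa t}x+KF(\gamma).
\end{equation}

We shall measure curves against the first of the two weights
\begin{equation}
w(t)=\min\{1,Me^{ct}\},\qquad v(t)=\min\{1,\rho Me^{ct}\},\qquad M:=\frac R{\rho\delta}>1 .
\end{equation}
Note that $e^{ct}\leq w\leq Me^{ct}$ and $\rho w\leq v$. With $q:=\max\{\rho/\theta,\,1-M^{-\kappa/c}\}<1$, the contraction property is expressed by
\begin{equation}\label{eq:key}
\|DF(y)\|\,w(t)\leq v(t)\quad\text{whenever }|y|<Re^{ct},\qquad\text{and}\qquad Kv\leq q\,w .
\end{equation}
The first inequality is clear if $v(t)=1$. Otherwise $Re^{ct}<\delta$, and it follows from $\|DF(y)\|\leq\rho$. For the second, positivity of $K$ and (\ref{eq:K}) give both $Kv\leq(\rho/\theta)Me^{ct}$ and $Kv\leq1-e^{\kappa t}$. We use the former where $Me^{ct}\leq1$, and the latter elsewhere, where $e^{\kappa t}>M^{-\kappa/c}$.

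\subsection{Convergence and Smoothness of the Iteration}
\label{subsec:iteration}

For $x\in B$ and $t\in I$ define
\begin{equation}\label{eq:iteration}
u_0=0,\qquad u_{j+1}=e^{\kappa t}x+KF(u_j).
\end{equation}
We claim that, with constants $C_\alpha$ independent of $j$, $x$ and $t$,
\begin{subequations}
\begin{align}
|u_j|&\leq|x|\,e^{ct},\label{eq:a}\\
|u_{j+1}-u_j|&\leq R\,q^j\,w,\label{eq:b}\\
|\partial_x^\alpha u_j|&\leq C_\alpha\,w\qquad(|\alpha|\geq1).\label{eq:d}
\end{align}
\end{subequations}
All three hold for $j=0$. If (\ref{eq:a}) holds for $u_j$, then (\ref{eq:F}), (\ref{eq:c}) and (\ref{eq:K}) give
\[
|u_{j+1}|\leq|x|\left(e^{\kappa t}+\theta Ke^{ct}\right)=|x|\,e^{ct}.
\]
Thus (\ref{eq:key}) applies at each point of the segment from $u_j$ to $u_{j+1}$. If (\ref{eq:b}) holds for $j$, the mean value inequality gives $|F(u_{j+1})-F(u_j)|\leq Rq^jv$, and applying $K$ proves (\ref{eq:b}) for $j+1$.

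For (\ref{eq:d}) we also use induction on $|\alpha|$. Differentiation under the integral sign shows that each $u_j$ has bounded continuous $x$-derivatives of all orders, and that
\begin{equation}
\partial_x^\alpha u_{j+1}=e^{\kappa t}\partial_x^\alpha x+K\left[DF(u_j)\,\partial_x^\alpha u_j+P_j\right].
\end{equation}
Here $P_j=0$ if $|\alpha|=1$. In general $P_j$ is a finite sum of terms, each consisting of a derivative of $F$ at $u_j$ applied to two or more derivatives of $u_j$ of orders between $1$ and $|\alpha|-1$. The derivatives of $F$ are bounded on $B$, and $w^2\leq w\leq v/\rho$. The lower order cases therefore give $|P_j|\leq Cv$, with $C$ independent of $j$. Set $C_\alpha=(1+C)/(1-q)$. If (\ref{eq:d}) holds for $u_j$, then (\ref{eq:key}) yields
\[
|\partial_x^\alpha u_{j+1}|\leq w+(C_\alpha+C)Kv\leq(1+qC_\alpha+C)\,w=C_\alpha w ,
\]
and the claim is proved.

By (\ref{eq:b}) the $u_j$ converge uniformly to a bounded solution $\gamma_x(t)$ of (\ref{eq:fixed}), hence of (\ref{eq:EL}). For each fixed $t$, (\ref{eq:d}) and the Arzel\`a-Ascoli theorem show that all $x$-derivatives converge as well. Thus $\gamma_x(t)$ is smooth in $x$, and
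\begin{equation}\label{eq:ball}
|\gamma_x(t)|\leq|x|\,e^{ct},\qquad|\partial_x^\alpha\gamma_x(t)|\leq C_\alpha Me^{ct}\qquad(x\in B).
\end{equation}

If $\tilde\gamma$ is any bounded solution of (\ref{eq:EL}), then $h=\tilde\gamma-\gamma_x$ satisfies
\[
\tfrac12\frac{d^2}{dt^2}|h|^2=|\dot h|^2+h\cdot\left(\nabla V(\tilde\gamma)-\nabla V(\gamma_x)\right)\geq0 .
\]
A bounded convex function on $I$ is non-decreasing, so $h(0)=0$ forces $h\equiv0$. Hence $\gamma_x$ is independent of $R$ and of our other choices, and is defined for all $x\in\R^n$. Applied to time translates, uniqueness gives
\begin{equation}\label{eq:flow}
\gamma_x(t+\tau)=\gamma_{\gamma_x(\tau)}(t)\qquad(t,\tau\leq0).
\end{equation}

The decay rate can also be taken independent of $R$. Given $c\in(0,\om)$, take the $\kappa$ belonging to the unit ball. Since $\|DF(0)\|<\theta$, conditions (\ref{eq:F}) and (\ref{eq:c}) can be met with $R=\delta$ small, so (\ref{eq:ball}) holds with this $c$ on a small ball. For sufficiently negative $\tau$, the smooth map $x\mapsto\gamma_x(\tau)$ carries any given compact set into that ball. Equation (\ref{eq:flow}) and the chain rule now give (\ref{eq:decay}) for $r=0$.

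We record one consequence. For $N\geq1$, let $\mathcal F_N$ denote the space of smooth functions on $\R^n$ whose derivatives of order less than $N$ vanish at the origin. Then, for $0<c<\om$ and locally uniformly in $x$,
\begin{equation}\label{eq:compose}
\partial_x^\alpha\left[g(\gamma_x(t))\right]=O(e^{Nct})\qquad\text{for all }g\in\mathcal F_N\text{ and all }\alpha .
\end{equation}
Indeed, each term in the chain rule is a product of some $D^\ell g(\gamma_x)$, which is $O(|\gamma_x|^{\max\{N-\ell,0\}})$, with $\ell$ derivatives of $\gamma_x$.

\subsection{Minimality and the Hamilton-Jacobi Equation}

Both $\gamma_x$ and $\ddot\gamma_x=\nabla V(\gamma_x)$ are $O(e^{ct})$. By Taylor's formula on $[t-1,t]$, so is $\dot\gamma_x$. The conserved energy $\frac12|\dot\gamma_x|^2-V(\gamma_x)$ therefore vanishes, and
\begin{equation}
S_{(0)}(x):=\mathcal I[\gamma_x]=2\int_{-\infty}^0V(\gamma_x(t))\,dt .
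\end{equation}
By (\ref{eq:compose}) we may differentiate under this integral any number of times, so $S_{(0)}$ is smooth.

Let $\eta$ be any curve of finite action and put $h=\eta-\gamma_x$. Convexity gives $V(\eta)\geq V(\gamma_x)+\ddot\gamma_x\cdot h$, so almost everywhere
\[
\tfrac12|\dot\eta|^2+V(\eta)\geq\tfrac12|\dot\gamma_x|^2+V(\gamma_x)+\frac d{dt}(\dot\gamma_x\cdot h)+\tfrac12|\dot h|^2 .
\]
Since $\dot h\in L^2(I)$, we have $|h(t)|\leq|h(0)|+|t|^{1/2}\|\dot h\|_{L^2}$, and so $\dot\gamma_x\cdot h\to0$ as $t\to-\infty$. Integration over $I$ yields
\begin{equation}\label{eq:support}
\mathcal I[\eta]\geq S_{(0)}(x)+\dot\gamma_x(0)\cdot\left(\eta(0)-x\right)+\tfrac12\int_{-\infty}^0|\dot\eta-\dot\gamma_x|^2\,dt .
\end{equation}

Taking $\eta(0)=x$ shows that $\gamma_x$ is the unique minimizer, which completes the proof of (i). Taking $\eta=\gamma_z$ gives
\[
S_{(0)}(z)\geq S_{(0)}(x)+\dot\gamma_x(0)\cdot(z-x)\qquad\text{for all }x,z\in\R^n .
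\]
Hence $S_{(0)}$ is convex and $\nabla S_{(0)}(x)=\dot\gamma_x(0)$. The vanishing of the energy at $t=0$ is now exactly (\ref{eq:HJ}), and (\ref{eq:flow}) gives $\dot\gamma_x(\tau)=\nabla S_{(0)}(\gamma_x(\tau))$. This proves (iii).

As the flow of a smooth vector field, $\gamma_x(t)$ is jointly smooth. Moreover $\partial_t^r\gamma_x^i=(\mathcal L^rx^i)(\gamma_x)$, and $\mathcal L^rx^i\in\mathcal F_1$ because $\nabla S_{(0)}(0)=0$. Thus (\ref{eq:compose}) gives the rest of (ii).

Finally, $S_{(0)}(0)=0$ because $\gamma_0\equiv0$. Differentiating (\ref{eq:HJ}) twice at the origin gives $\left(D^2S_{(0)}(0)\right)^2=\Omega^2$. This Hessian is positive semi-definite, so it equals $\Omega$. This proves (iv) and completes the proof of Theorem~1.

\section{Solution of the Transport Equations}
\label{sec:transport}

Both parts of Theorem~2 follow from one fact.
\begin{quote}
\itshape If $\lambda\in\R$, $N\geq1$ and $N\om>\lambda$, then $\mathcal L-\lambda$ is a bijection of $\mathcal F_N$ onto itself.
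\end{quote}
The operator preserves $\mathcal F_N$ because $\nabla S_{(0)}(0)=0$. Choose $c\in(0,\om)$ with $Nc>\lambda$ and, for $g\in\mathcal F_N$, set
\begin{equation}
\chi(x)=\int_{-\infty}^0e^{-\lambda t}g(\gamma_x(t))\,dt .
\end{equation}
By (\ref{eq:compose}) this may be differentiated under the integral sign to all orders. The integrand lies in $\mathcal F_N$ for each $t$, since $\gamma_0\equiv0$, and hence so does $\chi$. By (\ref{eq:flow}),
\[
\chi(\gamma_x(\tau))=e^{\lambda\tau}\int_{-\infty}^\tau e^{-\lambda t}g(\gamma_x(t))\,dt ,
\]
and differentiating at $\tau=0$ gives $(\mathcal L-\lambda)\chi=g$. For injectivity, suppose that $f\in\mathcal F_N$ and $\mathcal Lf=\lambda f$. Then $f(x)=e^{-\lambda t}f(\gamma_x(t))$ for all $t\leq0$, and the right side tends to zero as $t\to-\infty$ by (\ref{eq:compose}).

\subsection{Ground State Corrections}

The left side of (\ref{eq:ground}) vanishes at the origin. Thus $\mathcal E_{(k-1)}$ must be the unique constant that puts the right side in $\mathcal F_1$; for instance, $\mathcal E_{(0)}=\frac12\sum_i\omega_i$. The case $\lambda=0$, $N=1$ of the fact above then supplies a unique solution $S_{(k)}\in\mathcal F_1$. Induction on $k$ proves Theorem~2(i).

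\subsection{Excited State Corrections}

Write $\lambda=\lambda_{(0)}$ and fix $N\geq1$ with $N\om>\lambda$. Any solution of $(\mathcal L-\lambda)\phi=f$ modulo $\mathcal F_N$ becomes an exact solution upon adding a unique element of $\mathcal F_N$. Existence and uniqueness may therefore be decided in the finite dimensional quotient $C^\infty(\R^n)/\mathcal F_N$, which has the basis $\{x^\beta:|\beta|<N\}$. This basis includes every $x^\beta$ with $\beta\cdot\omega=\lambda$. By (\ref{eq:taylor}),
\begin{equation}\label{eq:triangular}
\mathcal Lx^\beta=(\beta\cdot\omega)\,x^\beta+O(|x|^{|\beta|+1}).
\end{equation}
When the basis is ordered by degree, $\mathcal L$ thus acts on the quotient by a triangular matrix with diagonal entries $\beta\cdot\omega$. This gives the stated criterion for solving (\ref{eq:exc0}).

If $\lambda=\mathbf m\cdot\omega$ with $\mathbf m$ non-degenerate, then $\lambda$ is an algebraically simple eigenvalue of this matrix. The eigenfunction $\phi_{(0)}$ is therefore unique up to scale, and (\ref{eq:triangular}) shows that its lowest order Taylor term is a multiple of $x^{\mathbf m}$. Simplicity also implies that the quotient is the direct sum of the range of $\mathcal L-\lambda$ and the line spanned by $\phi_{(0)}$. The right side of (\ref{eq:exck}) is $\lambda_{(k)}\phi_{(0)}$ plus a smooth function already determined, so it lies in the range for exactly one $\lambda_{(k)}$. This proves Theorem~2(ii). The remaining freedom in the $\phi_{(k)}$ amounts to multiplying $\phi_\hbar$ by a formal series in $\hbar$ with constant coefficients, and does not affect the $\lambda_{(k)}$.

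\section{Two One-Dimensional Examples}
\label{sec:examples}

The potential $V(x)=\sqrt{1+x^2}-1$ satisfies (\ref{eq:H}) and (\ref{eq:convex}) but grows only linearly. It violates the coercivity condition of Ref.~\cite{MMM}, so our hypotheses are strictly weaker.

The potential
\begin{equation}
V(x)=\frac{x^2}2-\frac{x^3}3+\frac{x^4}{12}\geq\frac{x^2}6,\qquad V''(x)=(1-x)^2,
\end{equation}
satisfies all the hypotheses of Ref.~\cite{MMM}. Every minimizer ending at a point $x\geq1$ meets the zero of $V''$, where $F'=1$ for every $\kappa$. Such degenerate points are the reason for truncating the weight $w$; when $D^2V>0$ everywhere, the weight $e^{ct}$ suffices. The example also shows that the strictly positive pointwise lower bound on the Hessian in Eq.~(3.49) of Ref.~\cite{MMM} can fail under (\ref{eq:convex}). That argument needs the bound only in an integrated form, and ours does not use it.

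\section{Concluding Remarks}

Theorems 1 and 2 are due, apart from the small improvements noted, to Moncrief, Marini and Maitra \cite{MMM}. Our contribution is the proof, and specifically the use of (\ref{eq:key}) to obtain existence, decay and smoothness on an arbitrary ball from one iteration. Theirs is the only earlier proof of the global smooth statement that we know of. It was designed to extend to field theories, and was so extended in Ref.~\cite{MMM2}. Our choice of $\kappa$ requires a locally bounded Hessian, and we make no claim in that setting. Nor do we address the conjectures of Ref.~\cite{MMM} on Borel summability.

In the microlocal approach \cite{HS,DS}, $S_{(0)}$ is obtained near the origin from the smooth stable manifold theorem. To reach Theorem~1 by that route one must first prove the local theorem, itself a fixed point argument with derivative estimates. One must then show that the continued manifold is Lagrangian, develops no caustics, and projects bijectively onto $\R^n$. Related global arguments appear in Agrachev \cite{Agrachev}, who uses curvature and partial hyperbolicity to obtain a $C^1$ optimal synthesis for discounted problems on compact manifolds, and, in discrete time, in Yakovenko \cite{Yakovenko}. In Sect.~\ref{sec:main} the fixed point argument is already global, so no continuation is needed.

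The individual devices we use have a long history. Integral equations for decaying trajectories go back to Lyapunov and Perron \cite{Perron}. They are usually built on the linearization at the equilibrium, which confines the contraction to a small neighborhood. Adding a large multiple of the unknown to both sides of an equation is familiar from monotone iteration \cite{Sattinger}, and the non-expansiveness of a short gradient step is a standard fact of convex optimization. The control of derivatives along an iteration is in the spirit of the fiber contraction argument of Hirsch and Pugh \cite{HP}.

Existence and uniqueness of bounded solutions of (\ref{eq:EL}) were proved for general maximal monotone operators by Barbu \cite{Barbu} and Brezis \cite{Brezis}, and the convexity of $|h|^2$ is taken from that theory. Inequality (\ref{eq:support}) is the classical sufficiency argument for convex Lagrangians. For convex $V$, Boulmezaoud, Cieutat and Daniilidis \cite{BCD} showed that a $C^2$ solution of (\ref{eq:HJ}) that is bounded below is convex and unique up to a constant. Ref.~\cite{BDL} treats non-smooth solutions in Banach spaces.

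The integral formula and the triangular structure used in Sect.~\ref{sec:transport} are standard \cite{HS,DS}, and Ludewig \cite{Ludewig} formulates the reduction to finitely many Taylor coefficients in general. His proof, like that of Ref.~\cite{MMM}, passes through Borel's lemma and flat functions. Estimate (\ref{eq:compose}) lets us stop at a finite order of vanishing instead, as one does in proofs of Sternberg's theorem \cite{Sternberg}.

\appendix
\section{Global Linearizing Coordinates}

In Ref.~\cite{MMM}, Sternberg's local coordinates are extended along the flow and then used to solve the transport equations. We can now obtain these coordinates as a consequence, using the same extension formula.

Suppose that the $n$ multi-indices of length one are non-degenerate. Theorem~2 gives smooth functions $\mu^i=x^i+O(|x|^2)$ on $\R^n$ with $\mathcal L\mu^i=\omega_i\mu^i$. The map $\mu=(\mu^1,\dots,\mu^n)$ is a diffeomorphism on some neighborhood $U$ of the origin, and
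\begin{equation}
\mu(x)=e^{-t\Omega}\mu(\gamma_x(t))\qquad(t\leq0).
\end{equation}
The flow map $x\mapsto\gamma_x(t)$ is an injective local diffeomorphism, and it carries any given ball into $U$ when $t$ is sufficiently negative. Hence $\mu$ is an injective local diffeomorphism on every ball. It is therefore a diffeomorphism of $\R^n$ onto an open set, which is invariant under $e^{t\Omega}$ for $t\leq0$. In the coordinates $y=\mu(x)$ we have $\mathcal L=\sum_i\omega_iy^i\,\partial/\partial y^i$.

\begin{thebibliography}{99}

\bibitem{MMM} V. Moncrief, A. Marini and R. Maitra, \emph{Modified semi-classical methods for nonlinear quantum oscillations problems}, J. Math. Phys. \textbf{53}, 103516 (2012). Section and equation numbers refer to the arXiv version of January 2012.

\bibitem{MMM2} A. Marini, R. Maitra and V. Moncrief, \emph{Euclidean signature semi-classical methods for bosonic field theories: interacting scalar fields}, arXiv:1601.01765.

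\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations \textbf{9}, 337 (1984).

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Chap.~3.

\bibitem{Agrachev} A. Agrachev, \emph{Well-posed infinite horizon variational problems on a compact manifold}, arXiv:0906.4433.

\bibitem{Yakovenko} S. Yakovenko, \emph{Bellman semigroups. Quarante ans d'apr\`es}, arXiv:2610.41436.

\bibitem{Perron} O. Perron, \emph{\"Uber Stabilit\"at und asymptotisches Verhalten der Integrale von Differentialgleichungssystemen}, Math. Z. \textbf{29}, 129 (1929).

\bibitem{Sattinger} D. H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21}, 979 (1972).

\bibitem{HP} M. W. Hirsch and C. C. Pugh, \emph{Stable manifolds and hyperbolic sets}, Proc. Sympos. Pure Math. \textbf{14}, 133 (1970).

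\bibitem{Barbu} V. Barbu, \emph{A class of boundary problems for second order abstract differential equations}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{19}, 295 (1972).

\bibitem{Brezis} H. Brezis, \emph{\'Equations d'\'evolution du second ordre associ\'ees \`a des op\'erateurs monotones}, Israel J. Math. \textbf{12}, 51 (1972).

\bibitem{BCD} T. Z. Boulmezaoud, P. Cieutat and A. Daniilidis, \emph{Gradient flows, second order gradient systems and convexity}, arXiv:1710.07858.

\bibitem{BDL} T. Z. Boulmezaoud, A. Daniilidis and T. M. L\^e, \emph{A convexity criterion via the De Giorgi slope}, arXiv:2606.01154.

\bibitem{Ludewig} M. Ludewig, \emph{Vector fields with a non-degenerate source}, arXiv:1308.3593.

\bibitem{Sternberg} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. \textbf{79}, 809 (1957).

\end{thebibliography}
\end{document}
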